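\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\mc}{\mathcal}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\title[Pullbacks of Saito-Kurokawa lifts]{Pullbacks of Saito-Kurokawa lifts of square-free levels: a short proof of the spectral decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anamby and Das determined the spectral decomposition of the pullback of a Saito-Kurokawa newform of odd, square-free level, including the contribution of the oldforms. We give a short proof of their theorem. Like theirs, it starts from the known central-value formula for one period in each old-class. All the other periods, and their vanishing when an Atkin-Lehner sign is $-1$, are read off from a single identity between Petersson products and Fourier coefficients of elliptic cusp forms. No Hecke or newform theory in degree $2$ is used, and no Euler product has to be evaluated.
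\end{abstract}

\maketitle

\section{Introduction}

When an automorphic form is restricted to a subgroup, the coefficients of its spectral expansion are period integrals. Conjectures of Gan-Gross-Prasad type relate these to central $L$-values. For Saito-Kurokawa (SK) lifts restricted to $\mathbb H\times\mathbb H$, the relation can be written down classically.

Throughout, $k\ge1$ is odd and $N$ is odd and square-free. Let $f\in S_{2k}^{new}(N)$ be a normalized newform with Atkin-Lehner eigenvalues $w_f(p)$, $p|N$. Let $h=\sum_{n\ge 1}c_h(n)q^n$ be a corresponding newform in Kohnen's plus space $S^+_{k+1/2}(4N)$, and put $c_h(n)=0$ for $n\le 0$. The SK lift of $f$ is the Siegel cusp form of weight $k+1$ on $\Gamma_0^{(2)}(N)$ given by (see \cite{EZ, Ibu})
\begin{equation}\label{F-def}
F\smat{\tau}{z}{z}{\tau'}=\sum_{n,m\ge1}\sum_{r\in\mathbb Z}\ \sum_{\substack{d|(n,r,m)\\ (d,N)=1}}d^k\,c_h\Big(\frac{4nm-r^2}{d^2}\Big)e(n\tau+rz+m\tau').
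\end{equation}
Setting $z=0$ gives its pullback $F^\circ\in S_{k+1}(N)\otimes S_{k+1}(N)$.

Let $g$ be a normalized newform of weight $k+1$ and level $N_g|N$. We write $M_g=N/N_g$ and $(g|B_d)(\tau)=d^{(k+1)/2}g(d\tau)$, and we put
\[
\mc L_f=\{L|N:\ w_f(p)=+1\text{ for every prime }p|L\}.
\]
Let $\Lambda(f\otimes\sym^2g,s)$ be the completed $L$-function of degree $6$, with centre $s=1/2$. The following formula is due to Ichino \cite{Ich} for $N=1$, to Chen \cite{Che} and Pal--de Vera-Piquero \cite{PV1} for $M_g=1$, and to Pal--de Vera-Piquero \cite[Theorem~1.1]{PV2} in general. We quote it in the form in which it is the input to \cite{AD}.

\begin{thm}[\cite{Ich, Che, PV1, PV2}]\label{thm:known}
If $M_g\in\mc L_f$, then
\begin{equation}\label{known}
\Lambda(f\otimes\sym^2g,\tfrac12)=C(k,N,M_g)\,\frac{\lan f,f\ran}{\lan h,h\ran}\,\frac{|\lan F^\circ,g\otimes g|B_{M_g}\ran|^2}{\lan g,g\ran^2},
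\end{equation}
with an explicit non-zero constant depending only on $k$, $N$ and $M_g$.
\end{thm}

In \cite[(1.3)]{AD} the constant is recorded as
\begin{equation}\label{constant}
2^{k+1-\omega(M_g)}M_g^{7/4}N^{-1}\prod\nolimits_{p|N_g}(p+1)^2,
\end{equation}
where $\omega$ counts prime factors; see Remark~\ref{rmk:constant} about its normalization.

The old-class of $g$ has dimension $2^{\omega(M_g)}$, so it contributes $4^{\omega(M_g)}$ periods to the expansion of $F^\circ$. Theorem~\ref{thm:known} evaluates one of them when $M_g\in\mc L_f$, and none otherwise. Anamby and Das \cite[Question~1.1]{AD} asked whether, in a suitable orthogonal basis, every period is either zero or given by a formula like \eqref{known}. Their main theorem says that this is so. Its proof, the only one we know of, occupies Sections~4--6 of \cite{AD}. Our aim is to replace it with the short argument of Sections~\ref{sec:relation}--\ref{sec:cv} below.

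\section{Outline of the strategy and the main results}

\subsection{Pullback formulae}
Choose a sign $\sigma(p)$ for each prime $p|M_g$, and extend $\sigma$ multiplicatively to the divisors of $M_g$. Equivalently, $\sigma$ is a character of $(\mathbb Z/2\mathbb Z)^{\omega(M_g)}$. Put
\[
g_\sigma=\sum\nolimits_{d|M_g}\sigma(d)\,g|B_d.
\]
As $g$ and $\sigma$ vary, these forms give an orthogonal basis of $S_{k+1}(N)$; see subsection~\ref{sec:basis}.

\begin{thm}[{\cite[Theorem~2.3]{AD}}]\label{thm:main}
Let $g$ be a normalized newform of weight $k+1$ and level $N_g|N$.
\begin{enumerate}
\item[(i)] If $\sigma\ne\sigma'$, then $\lan F^\circ,g_\sigma\otimes g_{\sigma'}\ran=0$.
\item[(ii)] If $M_g\notin\mc L_f$, then $\lan F^\circ,g_\sigma\otimes g_\sigma\ran=0$ for all $\sigma$.
\item[(iii)] If $M_g\in\mc L_f$, then for all $\sigma$, with the same constant as in \eqref{known},
\[
\Lambda(f\otimes\sym^2g,\tfrac12)=C(k,N,M_g)\,\frac{\lan f,f\ran}{\lan h,h\ran}\,\frac{|\lan F^\circ,g_\sigma\otimes g_\sigma\ran|^2}{\lan g_\sigma,g_\sigma\ran^2}.
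\]
\end{enumerate}
\end{thm}

In \cite{AD} the case $M_g=1$ is kept apart and $1$ is excluded from $\mc L_f$. Here that case falls under (iii).

We deduce the theorem from an exact expansion of $F^\circ$. Let
\[
\phi(\tau,z)=\sum\nolimits_{n,r}c_h(4n-r^2)\,e(n\tau+rz)
\]
be the first Fourier-Jacobi coefficient of $F$, and define
\[
\phi^\circ(\tau)=\phi(\tau,0),\qquad P(g)=\lan\phi^\circ,g|B_{M_g}\ran.
\]

\begin{thm}\label{thm:expansion}
With $g$ running over the normalized newforms of weight $k+1$ and level dividing $N$,
\begin{equation}\label{expansion}
F^\circ=\sum_gP(g)\sum_\sigma\sigma(M_g)\,\frac{g_\sigma\otimes g_\sigma}{\lan g_\sigma,g_\sigma\ran}.
\end{equation}
Moreover, $P(g)=0$ unless $M_g\in\mc L_f$.
\end{thm}

\subsection{The steps of the proof}
The notation used here is recalled in Section~\ref{sec:notation}.

\subsubsection*{Step (i)}
The coefficient of $e(m\tau')$ in $F^\circ$ is $\phi^\circ|T(m)$, and $\phi^\circ$ is orthogonal to the forms of lower level. The main observation is that, after an Atkin-Lehner involution, pairing an old-class with $\phi^\circ$ therefore amounts to taking the \emph{first Fourier coefficient}. Since the first coefficient of $y|T(m)$ is the $m$-th coefficient of $y$, this gives
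\begin{equation}\label{key-intro}
\lan\phi^\circ|T(m),\,y|W_{M_g}\ran=P(g)\,\overline{a_m(y)}
\end{equation}
for all $m\ge1$ and all $y$ in the old-class of $g$.

\subsubsection*{Step (ii)}
If $w_f(p)=-1$, the Fourier expansion of $h$ shows that $\phi^\circ|T(p^2)=p^{k-1}\phi^\circ$. If also $p|M_g$, the choice $y=g(\tau)-a_p(g)g(p\tau)$ in \eqref{key-intro} forces $P(g)=0$.

\subsubsection*{Step (iii)}
The choice $y=g_\sigma$ gives \eqref{expansion}, and the choice $y=g|B_{M_g}$ expresses the period in \eqref{known} through $P(g)$.

\subsection{Relation to earlier work}
The statements above are due to Anamby and Das; Theorem~\ref{thm:expansion} too can be assembled from \cite[Theorems~2.3, 6.14 and \S6.6]{AD}. The idea of passing to $\phi^\circ$ and using the adjoints of the Hecke operators is also theirs. Lemmas~\ref{lem:FJ} and~\ref{lem:ortho}, each reproved below in a few lines, correspond to \cite[\S6.1 and Lemma~6.8]{AD}. In level one, Lemma~\ref{lem:FJ} goes back to \cite[\S4]{EZ}, and the resulting Hecke symmetry of $F^\circ$ is \cite[Lemma~1.1]{Ich}. A relative of Lemma~\ref{lem:Up} appears in the work of Casazza and de Vera-Piquero \cite{CV}, who use the operator $U(p)\times U(p)-p^{k-1}$ to study pullbacks of $p$-stabilized SK lifts.

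What is new is the identity \eqref{key-intro} and its use for all three parts of Theorem~\ref{thm:main}. In \cite{AD} these parts have separate proofs:
\begin{itemize}
\item Part (i) rests on Schmidt's determination of the Atkin-Lehner eigenvalues of $F$.
\item Part (ii) uses explicit representatives for $\Gamma_0^{(2)}(N)\backslash\Gamma_0^{(2)}(N/p)$, the vanishing of the trace of $F$, and the Siegel $U(p)$ operator.
\item Part (iii) expands the period as an infinite series over $d|N^\infty$. The series is evaluated through formulae for $\lan g|B_a,g|B_b\ran$ and several recurrences.
\end{itemize}
None of this is needed here. The one input that we add is Kohnen's classical condition \eqref{kohnen-support} on the support of the coefficients of $h$.

\begin{rmk}\label{rmk:constant}
Theorem~\ref{thm:known} enters only in the last line of the proof of Theorem~\ref{thm:main}(iii), as it does in \cite{AD}. We prove that the two ratios of Petersson products are equal, so the constant carries over unchanged in any normalization. We have not verified the value \eqref{constant}, and a reader who needs it should compare conventions with \cite{PV2}. For instance, when $M_g=1$ it agrees with \cite[Remark~1.2]{PV1}, where $\Lambda$ has no conductor factor. With the conductor factor of \cite[\S3.4]{AD} it must then be multiplied by $N$, as it is in \cite[\S7]{AD}.
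\end{rmk}

\section{Notation and set-up}\label{sec:notation}

We write $e(z)=e^{2\pi iz}$ and $q=e(\tau)$, and $a_n(x)$ denotes the $n$-th Fourier coefficient of $x\in S_{k+1}(N)$. Petersson products are linear in the first variable and are divided by the index of the group, so they do not depend on the level at which they are computed. On tensors, $\lan x\otimes y,x'\otimes y'\ran=\lan x,x'\ran\lan y,y'\ran$. Operators act on the right. A rational matrix $\gamma=\smat abcd$ of positive determinant acts unitarily by
\[
(x|\gamma)(\tau)=(\det\gamma)^{(k+1)/2}(c\tau+d)^{-k-1}x(\gamma\tau).
\]
In particular $B_d=\smat d001$. The next two subsections recall standard Atkin-Lehner theory; see \cite{AL} and \cite[Chapter~5]{DS}.

\subsection{Hecke and Atkin-Lehner operators}
For every $m\ge1$, coprime to $N$ or not, the Hecke operator $T(m)$ on $S_{k+1}(N)$ is given by
\begin{equation}\label{hecke}
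a_n(x|T(m))=\sum_{d|(n,m),\ (d,N)=1}d^k\,a_{nm/d^2}(x).
\end{equation}
Thus $a_1(x|T(m))=a_m(x)$, and $a_n(x|T(p^2))=a_{p^2n}(x)$ for $p|N$.

For $d|N$, let $W_d$ be any matrix $\smat{d\alpha}{\beta}{N\gamma}{d\delta}$ of determinant $d$ with $\alpha,\beta,\gamma,\delta\in\mathbb Z$. On $S_{k+1}(N)$ the $W_d$ are commuting self-adjoint involutions, and $W_dW_{d'}=W_{dd'/(d,d')^2}$. For all $m\ge 1$ one has (see \cite[\S5.5]{DS})
\begin{equation}\label{adjoint}
\lan x|T(m),y\ran=\lan x,\,y|W_NT(m)W_N\ran.
\end{equation}

\subsection{An orthogonal basis in degree 1}\label{sec:basis}
The space $S_{k+1}(N)$ is the orthogonal sum of the old-classes
\[
S(g)=\bigoplus\nolimits_{d|M_g}\mathbb C\cdot g|B_d,
\]
each of which is stable under all $T(m)$ and $W_d$. The Fourier coefficients of $g$, and hence those of $g|B_d$ and $g_\sigma$, are real.

If $d|M_g$, then $W_dB_d^{-1}\in\Gamma_0(N/d)\subset\Gamma_0(N_g)$. Hence
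\begin{equation}\label{WB}
g|W_d=g|B_d\quad\text{and}\quad g|B_dW_{M_g}=g|B_{M_g/d}\qquad(d|M_g).
\end{equation}
It follows that $g_\sigma=\sum_{d|M_g}\sigma(d)g|W_d$, which is the definition used in \cite{AD}, following \cite{PY}. It also follows that $g_\sigma|W_d=\sigma(d)g_\sigma$ for $d|M_g$. So the $g_\sigma$ are pairwise orthogonal. They are non-zero since $a_1(g_\sigma)=1$, and therefore they form a basis of $S(g)$.

Finally, $W_{N_g}$ is also an Atkin-Lehner matrix of level $N_g$, so $g|W_{N_g}=\epsilon g$ with $\epsilon=\pm1$. As $W_{N_g}$ commutes with the $W_d$, it acts by $\epsilon$ on all of $S(g)$. Thus
\begin{equation}\label{WN}
W_N=\epsilon\,W_{M_g}\quad\text{on }S(g).
\end{equation}

\subsection{The newforms $h$ and $\phi$}\label{sec:newforms}
We use two classical facts. First, by Kohnen \cite[Proposition~4, Theorems~1 and~2]{Koh}, for every prime $p|N$ and all $n$,
\begin{align}
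c_h(p^2n)&=-w_f(p)\,p^{k-1}c_h(n),\label{kohnen-U}\\
c_h(n)&=0\quad\text{if }\Big(\frac{-n}{p}\Big)=-w_f(p).\label{kohnen-support}
\end{align}
Here $-n=(-1)^kn$, since $k$ is odd.

Second, the Eichler-Zagier map $h\mapsto\phi$ identifies $S^+_{k+1/2}(4N)$ with the space $J^{cusp}_{k+1,1}(N)$ of Jacobi cusp forms of index $1$ on $\Gamma_0(N)$, and it takes newforms to newforms; see \cite[\S5]{EZ}, \cite{Kra} and \cite{MR}. In particular $\phi^\circ\in S_{k+1}(N)$, and
\begin{equation}\label{phi-new}
\phi\perp J^{cusp}_{k+1,1}(N')\quad\text{for every }N'|N,\ N'<N.
\end{equation}
Recall that $\gamma=\smat abcd\in\mathrm{SL}_2(\mathbb Z)$ acts unitarily on Jacobi cusp forms by
\[
(\phi|\gamma)(\tau,z)=(c\tau+d)^{-k-1}e\Big(\frac{-cz^2}{c\tau+d}\Big)\,\phi\Big(\gamma\tau,\frac z{c\tau+d}\Big),
\]
so that $(\phi|\gamma)(\tau,0)=(\phi^\circ|\gamma)(\tau)$.

\section{An inner product relation}\label{sec:relation}

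In this section we prove \eqref{key-intro}. By definition,
\begin{equation}\label{phi-coeff}
a_n(\phi^\circ)=\sum\nolimits_{r\in\mathbb Z}c_h(4n-r^2).
\end{equation}

\begin{lem}\label{lem:FJ}
We have $F^\circ(\tau,\tau')=\sum_{m\ge1}(\phi^\circ|T(m))(\tau)\,e(m\tau')$.
\end{lem}

\begin{proof}
Put $z=0$ and $r=ds$ in \eqref{F-def}, and sum over $s$ using \eqref{phi-coeff}. The coefficient of $e(n\tau+m\tau')$ becomes
\[
\sum_{d|(n,m),\ (d,N)=1}d^k\,a_{nm/d^2}(\phi^\circ),
\]
which is $a_n(\phi^\circ|T(m))$ by \eqref{hecke}.
\end{proof}

\begin{lem}\label{lem:ortho}
If $N'|N$, $N'<N$ and $x\in S_{k+1}(N')$, then $\lan\phi^\circ,x\ran=0$.
\end{lem}

\begin{proof}
Let $\psi=\sum_\gamma\phi|\gamma$, where $\gamma$ runs over the $\nu$ cosets in $\Gamma_0(N)\backslash\Gamma_0(N')$. Then $\psi\in J^{cusp}_{k+1,1}(N')$, so $\lan\psi,\psi\ran=\nu\lan\phi,\psi\ran=0$ by \eqref{phi-new}. Thus $\psi=0$, and setting $z=0$ gives $\sum_\gamma\phi^\circ|\gamma=0$. Pairing this with $x$ gives $\nu\lan\phi^\circ,x\ran=0$.
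\end{proof}

\begin{prop}\label{prop:key}
For all $y\in S(g)$ and all $m\ge1$,
\[
\lan\phi^\circ|T(m),\,y|W_{M_g}\ran=P(g)\,\overline{a_m(y)}.
\]
\end{prop}

\begin{proof}
Let $m=1$ first. Both sides are conjugate-linear in $y$, so we may take $y=g|B_d$ with $d|M_g$. By \eqref{WB}, $y|W_{M_g}=g|B_{M_g/d}$, which has level $N/d$. If $d>1$, the left side vanishes by Lemma~\ref{lem:ortho}, and $a_1(y)=0$ as well. If $d=1$, both sides equal $P(g)$.

For general $m$, use \eqref{adjoint} and \eqref{WN}, and then apply the case $m=1$ to $y|T(m)\in S(g)$:
\[
\lan\phi^\circ|T(m),\,y|W_{M_g}\ran=\lan\phi^\circ,\,y|T(m)W_{M_g}\ran=P(g)\,\overline{a_1(y|T(m))}=P(g)\,\overline{a_m(y)}.\qedhere
\]
\end{proof}

\section{Vanishing of the coefficients $P(g)$}\label{sec:vanishing}

The signs $w_f(p)$ have played no part so far. They enter through the next lemma.

\begin{lem}\label{lem:Up}
If $p|N$ and $w_f(p)=-1$, then $\phi^\circ|T(p^2)=p^{k-1}\phi^\circ$.
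\end{lem}

\begin{proof}
By \eqref{phi-coeff}, $a_{p^2n}(\phi^\circ)=\sum_rc_h(4p^2n-r^2)$. If $p\nmid r$, then $r^2-4p^2n$ is a non-zero square modulo $p$, so the term vanishes by \eqref{kohnen-support}. In the remaining terms put $r=ps$ and use \eqref{kohnen-U}:
\[
a_{p^2n}(\phi^\circ)=\sum_sc_h\big(p^2(4n-s^2)\big)=p^{k-1}\sum_sc_h(4n-s^2)=p^{k-1}a_n(\phi^\circ).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:vanish}
If $M_g\notin\mc L_f$, then $P(g)=0$.
\end{prop}

\begin{proof}
Choose a prime $p|M_g$ with $w_f(p)=-1$, and let $y(\tau)=g(\tau)-a_p(g)g(p\tau)$, which lies in $S(g)$. Then $a_1(y)=1$. Since $p\nmid N_g$, we also have $a_{p^2}(y)=a_{p^2}(g)-a_p(g)^2=-p^k$. Proposition~\ref{prop:key} for $m=p^2$ and $m=1$, together with Lemma~\ref{lem:Up}, gives
\[
-p^kP(g)=\lan\phi^\circ|T(p^2),\,y|W_{M_g}\ran=p^{k-1}\lan\phi^\circ,\,y|W_{M_g}\ran=p^{k-1}P(g).
\]
Hence $P(g)=0$.
\end{proof}

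\section{Central-value formula for old-classes}\label{sec:cv}

\subsection{Proof of Theorem~\ref{thm:expansion}}
The form $g_\sigma$ has real coefficients and satisfies $g_\sigma|W_{M_g}=\sigma(M_g)g_\sigma$. So Proposition~\ref{prop:key} with $y=g_\sigma$ reads
\[
\lan\phi^\circ|T(m),g_\sigma\ran=\sigma(M_g)P(g)\,a_m(g_\sigma).
\]
The expansion of $\phi^\circ|T(m)$ in our orthogonal basis is therefore
\[
\phi^\circ|T(m)=\sum_gP(g)\sum_\sigma\sigma(M_g)\,\frac{a_m(g_\sigma)}{\lan g_\sigma,g_\sigma\ran}\,g_\sigma.
\]
Multiply by $e(m\tau')$ and sum over $m$. By Lemma~\ref{lem:FJ} the result is \eqref{expansion}. The second assertion is Proposition~\ref{prop:vanish}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
By \eqref{expansion} and orthogonality,
\begin{equation}\label{periods}
\lan F^\circ,g_\sigma\otimes g_{\sigma'}\ran=
\begin{cases}
\sigma(M_g)P(g)\,\lan g_\sigma,g_\sigma\ran&\text{if }\sigma=\sigma',\\
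0&\text{if }\sigma\ne\sigma'.
\end{cases}
\end{equation}
This proves (i), and with Proposition~\ref{prop:vanish} it proves (ii).

For (iii), take $y=g|B_{M_g}$ in Proposition~\ref{prop:key}. Then $y|W_{M_g}=g$, so
\[
\lan\phi^\circ|T(m),g\ran=P(g)\,a_m(g|B_{M_g}).
\]
Since $F^\circ$ is a finite sum of tensors, Lemma~\ref{lem:FJ} shows that the left side is the $m$-th coefficient of the cusp form $\tau'\mapsto\lan F^\circ(\cdot,\tau'),g\ran$. That form is thus $P(g)\,g|B_{M_g}$, and
\begin{equation}\label{g-period}
\lan F^\circ,g\otimes x\ran=P(g)\,\lan g|B_{M_g},x\ran\qquad(x\in S_{k+1}(N)).
\end{equation}
Take $x=g|B_{M_g}$, which has the same norm as $g$, and compare with \eqref{periods}:
\[
\frac{\lan F^\circ,g\otimes g|B_{M_g}\ran}{\lan g,g\ran}=P(g)=\sigma(M_g)\,\frac{\lan F^\circ,g_\sigma\otimes g_\sigma\ran}{\lan g_\sigma,g_\sigma\ran}.
\]
Substituting this in \eqref{known} proves (iii). \qed

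\subsection{The periods against $g\otimes g|B_d$}
In \cite{AD}, part (iii) is deduced from the relation below. We did not need it, but it follows quickly from \eqref{g-period}.

\begin{cor}[{\cite[Theorem~2.1]{AD}}]
Let $M_g=d\ell$. Whatever the signs $w_f(p)$ are,
\[
\lan F^\circ,g\otimes g|B_d\ran=\frac{a_\ell(g)}{\ell^{(k+1)/2}}\prod_{p|\ell}\Big(1+\frac1p\Big)^{-1}\lan F^\circ,g\otimes g|B_{M_g}\ran.
\]
\end{cor}

\begin{proof}
By \eqref{g-period} and \eqref{WB}, the left side is $P(g)\lan g|W_{M_g},g|W_d\ran=P(g)\lan g|B_\ell,g\ran$, and the period on the right is $P(g)\lan g,g\ran$. Since $\ell$ is square-free and prime to $N_g$, the $\ell$-th Hecke operator of level $N_g$ is given by the double coset of $B_\ell$. Thus
\[
a_\ell(g)\,g=\ell^{(k-1)/2}\sum\nolimits_\gamma g|B_\ell\gamma,
\]
where $\gamma$ runs over the $\prod_{p|\ell}(p+1)$ cosets in $\Gamma_0(\ell N_g)\backslash\Gamma_0(N_g)$. Pairing with $g$ gives
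\[
a_\ell(g)\lan g,g\ran=\ell^{(k+1)/2}\prod\nolimits_{p|\ell}(1+1/p)\,\lan g|B_\ell,g\ran,
\]
and the corollary follows.
\end{proof}

\end{document}
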